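\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}

\title{An atlas for semisimple conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Oo$ be a conjugacy class in a real reductive Lie algebra of matrices.
If the matrices in $\Oo$ are diagonalizable over $\CC$, we construct a finite
analytic atlas of charts onto Euclidean space in which all $QR$ steps and Toda
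flows are linear. Eigenvalues may be repeated or non-real, and no symmetry is
assumed. The charts extend the bidiagonal coordinates of Leite, Saldanha and
Tomei, and their domains are dense whenever the dynamics allows it.
On every other class, the Toda flow has an equilibrium near which it is not
even topologically equivalent to a linear flow.
\end{abstract}

\medbreak
{\noindent\bf Keywords:} isospectral manifolds, flag manifolds, Toda flows,
$QR$ algorithm, linearization.

\smallbreak
{\noindent\bf MSC-class:} 37J35; 65F15; 22E46.

\section{Introduction}

Let $G$ be a real reductive group of matrices, for instance $GL(n,\RR)$,
$GL(n,\CC)$ or the adjoint group of a real semisimple Lie algebra, and let
$\Oo$ be a conjugacy class in its Lie algebra. The $QR$ steps and the Toda flow
$X'=[X,\Pi X]$ act on $\Oo$; here $\Pi X$ is the skew-symmetric matrix which
agrees with $X$ below the diagonal. In this paper we determine the classes on
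which an atlas can make these dynamics linear, and we construct the atlas.

The first such atlas is due to Leite, Saldanha and Tomei \cite{LST}. Their
bidiagonal coordinates cover the real symmetric tridiagonal matrices with a
given simple spectrum by dense charts. Later work relaxed the hypotheses.
Mart\'{\i}nez Torres and Tomei \cite{MT1} treated the manifolds of full flags
of real semisimple Lie algebras and their Hessenberg submanifolds.
Non-symmetric matrices with simple real spectrum are handled in \cite{LSMT}.
The paper \cite{MT2} covers regular semisimple classes of complex Lie algebras,
and those regular classes of real forms which meet a maximally non-compact
Cartan subalgebra. Repeated eigenvalues were first allowed in \cite{MT3}, for
symmetric matrices and their complex and quaternionic analogues, and in
\cite{M}, for tridiagonal sets. This leaves out non-symmetric matrices with
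repeated eigenvalues, real matrices with non-real eigenvalues, the partial flag
manifolds of general Lie algebras, and matrices with Jordan blocks.

We treat all these cases. Call $\Oo$ \emph{semisimple} if its matrices are
diagonalizable over $\CC$. The main result is the following
(Theorems \ref{theo:atlas} and \ref{theo:iff}, Propositions \ref{prop:step}
and \ref{prop:toda}).

\begin{quote}\em
Every semisimple class has a finite analytic atlas of charts onto Euclidean
space in which all $QR$ steps and all flows of the Toda hierarchy are linear.
On a class which is not semisimple, the Toda flow cannot be linearized near all
of its equilibria, not even by homeomorphisms which only respect oriented orbits.
\end{quote}

Density is governed by an explicit integer $m(\Oo)$: the charts come in
families of $m(\Oo)$ disjoint domains with dense union. We have $m(\Oo)=1$ for
every class containing a symmetric matrix, in any $G$, and for every semisimple
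class of a complex group. In these cases the coordinates of $X$ include a lower
triangular matrix which generalizes the bidiagonal matrix of \cite{LST}, and
from which band and Hessenberg conditions on $X$ can be read. If $m(\Oo)>1$,
no atlas of dense charts linearizes the hierarchy
(Proposition \ref{prop:sharp}). We also obtain a linearizing atlas on every
smooth Hessenberg-type subset of a semisimple class
(Theorem \ref{theo:profile}), although in this generality we do not prove that
its charts can be taken dense.

Here is the construction for a symmetric matrix $X=Q^T\Lambda Q$, with
$\Lambda$ diagonal. In \cite{LST}, coordinates are extracted from the lower
factor $L$ of $Q=LU$. With repeated eigenvalues, $Q$ is defined only up to the
group $K_\Lambda$ of orthogonal matrices commuting with $\Lambda$, and one needs
a normalization which the dynamics preserves. The idea of confining $L$ to an
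invariant slice comes from \cite{MT3}, where the slice is $L_{ij}=0$ for
$\lambda_i=\lambda_j$, $i\ne j$, and is reached by an elimination algorithm.
(The discussion of the Lie-theoretic setting in that paper includes a
counterexample, due to Q.~Gu; we do not use its factorization.) We choose
instead the matrix $kQ$, $k\in K_\Lambda$, which \emph{maximizes}
\[ \Delta(kQ)=\prod_i \big(\text{$i$-th leading principal minor of $kQ$}\big)^2 . \]
This rule makes sense in any $G$. The matrices $L$ that it selects form a
starlike domain, and a rescaling by conserved quantities takes this domain onto
a vector space.

Section 2 describes a semisimple class as a vector bundle over its normal
matrices and proves a rescaling lemma. The charts are built in Section 3.
Section 4 deals with $QR$ steps and Hessenberg-type manifolds, and Section 5
with Toda flows and the two obstructions.

\section{Conjugacy classes}

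We start with notation; for the structure theory, see
\cite[Chapters VI, VII]{Knapp}. The group $G\subset GL(n,\RR)$ is closed under
transposition and has finite index in the group of real points of a connected
reductive algebraic group. Complex matrices are written as real ones.
Set $K=G\cap O(n)$ and split the Lie algebra as $\fr g=\fr k\oplus\fr p$
(skew-symmetric and symmetric parts), with inner product
$\operatorname{tr}(XY^T)$. Fix a maximal abelian subspace $\fr a\subset\fr p$
and a system of positive roots, giving the groups $A$, $N$ and $\bar N=N^T$.
Let $M$ be the centralizer of $\fr a$ in $K$ and put $U=AN$.

Choose an orthonormal basis of eigenvectors of $\fr a$, listed by decreasing
eigenvalue of a generic element of the positive chamber. The joint eigenspaces
of $\fr a$ then form consecutive \emph{blocks}, $N$ is block upper unipotent,
and $M$ consists of the block diagonal matrices in $K$. The Iwasawa
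decomposition $G=KU$ is the $QR$ factorization, and $\bQ(g)$ denotes the
orthogonal factor of $g$. By the Bruhat decomposition, each element of $G$ has
the form $Lwb$ with $L\in\bar N$, $b\in U$ and $w\in K$ normalizing $\fr a$.
The product map $\bar N\times M\times U\to G$ is an analytic diffeomorphism
onto an open dense set.

Let $\Ff=G/U$, a compact manifold diffeomorphic to $K$. The map
\[ G\to G/K\times\Ff,\qquad g\mapsto(gK,gU), \]
is an analytic diffeomorphism with inverse $(aK,bU)\mapsto a\,\bQ(a^{-1}b)$.
Given $X_0\in\Oo$, we may therefore define a submersion
\begin{equation}\label{eq:pi}
\pi:G/K\times\Ff\to\Oo,\qquad \pi(gK,gU)=g^{-1}X_0\,g .
\end{equation}
Its fibres are the orbits of the centralizer $G_{X_0}$, acting on the left on
both factors.

From here until Theorem \ref{theo:iff}, $\Oo$ is semisimple. It contains a
normal matrix $\Lambda$, because every Cartan subalgebra is conjugate to one
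closed under transposition. Take $X_0=\Lambda$. Since $\Lambda^T$ is a
polynomial in $\Lambda$, the group $G_\Lambda$ is closed under transposition,
and $G_\Lambda=\exp(\fr g_\Lambda\cap\fr p)K_\Lambda$ with
$K_\Lambda=K\cap G_\Lambda$. Let $\fr f$ be the orthogonal complement of
$\fr g_\Lambda\cap\fr p$ in $\fr p$, and write $[\xi,b]_\Lambda=\pi(e^\xi K,bU)$
for $\xi\in\fr f$ and $b\in G$.

\begin{lemma}\label{lemma:bundle}
The map $(\xi,bU)\mapsto[\xi,b]_\Lambda$ identifies $\Oo$ with the quotient of
$\fr f\times\Ff$ by the free action $k(\xi,bU)=(k\xi k^{-1},kbU)$ of
$K_\Lambda$. The matrix $[\xi,b]_\Lambda$ is normal if and only if $\xi=0$.
\end{lemma}

\begin{proof}
By Mostow's decomposition \cite{Mostow}, $(\zeta,\xi)\mapsto e^\zeta e^\xi K$
is an analytic diffeomorphism $(\fr g_\Lambda\cap\fr p)\times\fr f\to G/K$.
(It is the normal exponential map of a totally geodesic submanifold of $G/K$.)
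Together with \eqref{eq:pi}, this gives the first claim.

The matrix $[\xi,b]_\Lambda$ is $K$-conjugate to $e^{-\xi}\Lambda e^{\xi}$.
If the latter is normal, its transpose is given by the same polynomial as that
of $\Lambda$, so $e^{\xi}\Lambda^Te^{-\xi}=e^{-\xi}\Lambda^Te^{\xi}$.
Hence $\xi\in\fr g_\Lambda\cap\fr f=0$.
\end{proof}

In particular, the normal matrices in $\Oo$ form a single $K$-orbit.
Let $\fr c$ be the space of elements of $\fr p$ which commute with $G_\Lambda$.
It lies in $\fr g_\Lambda$, so it is abelian, and some $K$-conjugate of it lies
in $\fr a$. Let $H\supset G_\Lambda$ be the centralizer of $\fr c$ in $G$, with
Lie algebra $\fr h$, and set $K_H=K\cap H$.

\begin{defin}
A normal matrix $\Lambda\in\Oo$ is a \emph{base point} if $\fr c\subset\fr a$.
The number of connected components of $K_\Lambda\backslash K_H$ is denoted by
$m(\Oo)$. The class is of \emph{diagonal type} if $G_\Lambda=H$; then $m(\Oo)=1$.
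\end{defin}

At a base point, $H$ is a Levi subgroup: it contains $MA$, it factors as
$K_H(U\cap H)$, and $\fr c$ is the common kernel of its roots. A generic
$Z\in\fr c$ has centralizer $\fr h$.

A class containing a symmetric matrix $\Lambda$ is of diagonal type, since
$\Lambda\in\fr c$; its base points are its elements in $\fr a$. A semisimple
class of a complex group is also of diagonal type, since $\fr c$ contains
$\Lambda_{\fr p}$ and $i\Lambda_{\fr k}$. For $G=GL(n,\RR)$, the space
$K_\Lambda\backslash K_H$ has one factor
$\mathrm U(d)\backslash\mathrm O(2d)$ for each pair of non-real conjugate
eigenvalues of multiplicity $d$. Thus $m(\Oo)=2^r$, where $r$ is the number of
distinct such pairs.

\smallskip

A \emph{graded space} is an orthogonal sum $E=E_1\oplus\dots\oplus E_r$ of
Euclidean spaces, on which the dilation $\delta_s$ multiplies $E_j$ by $s^j$.
A map between such spaces is \emph{graded} if it commutes with all $\delta_s$,
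$s>0$. An open set $C\ni0$ is \emph{starlike} if $\delta_sC\subset C$ for
$0\le s\le1$. Part (b) below adapts the usual proof that a star-shaped open set
is diffeomorphic to $\RR^d$ \cite{GT}.

\begin{lemma}\label{lemma:graded}
{\rm(a)} A graded analytic map with invertible derivative at $0$ is an analytic
diffeomorphism.

{\rm(b)} Let $u:E\to W$ be graded and analytic, and let $C\subset W$ be
starlike. There is an analytic function $\rho:C\to[1,\infty)$ such that
$\Theta(y)=\delta_{\rho(u(y))}y$ is an analytic diffeomorphism from $u^{-1}(C)$
onto $E$.
\end{lemma}

\begin{proof}
(a) Dilations move any pair of points into a neighborhood of $0$ on which the
map is a diffeomorphism, and they spread the image of this neighborhood over
the whole target.

(b) If $C=W$, take $\rho=1$. Otherwise, Whitney's approximation theorem
\cite{Whitney} gives an analytic function $\chi$ on $C$ with
$0<\chi\le\operatorname{dist}(\cdot,W\smallsetminus C)$. Set
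\[ \rho(w)=1+\int_0^1\frac{|\delta_rw|^2}{\chi(\delta_rw)}\,\frac{dr}{r}. \]
The integrand is analytic near $[0,1]\times C$, so $\rho$ is analytic.

Fix $y\ne0$ and $w=u(y)$. The values $s>0$ with $\delta_sw\in C$ form an
interval $(0,s^*)$. On it, $\Theta(\delta_sy)=\delta_{s\rho(\delta_sw)}y$, and
$\rho(\delta_sw)$ is given by the same integral taken over $[0,s]$.
Thus $s\rho(\delta_sw)$ increases strictly, starting from $0$. It tends to
infinity as $s\to s^*$. This is clear if $s^*=\infty$; otherwise
$\delta_{s^*}w\ne0$ and $\chi(\delta_rw)=O(s^*-r)$, so the integral diverges.
Hence $\Theta$ is bijective.

Finally, with $e=\frac{d}{ds}\delta_sy|_{s=1}$, we have
$D\Theta(y)=\delta_\rho\circ(I+e\otimes d\log(\rho\circ u))$. The second factor
has determinant $1+d\log(\rho\circ u)(e)\ge1$.
\end{proof}

Note that $\Theta$ commutes with every graded linear map which leaves $u$
invariant.

\section{Triangular coordinates}

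We now attach a chart to each base point. The main step is a factorization of
generic elements of $G$, obtained by maximizing a product of minors.

Set $\omega_i=e_1\wedge\dots\wedge e_i$ and
$v=\bigotimes_i(\omega_i\otimes\omega_i)$, where $i$ runs over the last indices
of the blocks. Let $V$ be the span of $Gv$, with the inner product induced from
$\RR^n$, so that transposes act as adjoints. Then
\[ \Delta(g)=\langle gv,v\rangle\ge0 \]
is the product of the squares of the leading principal block minors of $g$.
The group $MN$ fixes $v$, and $bv=\Delta(b)v$ for $b\in U$. A matrix preserving
the line of $v$ is block upper triangular. Hence the stabilizer of $v$ in $K$
is $M$, and $Y\mapsto Yv$ is injective on $\nb$. An element $w\in K$
normalizing $\fr a$ permutes the blocks, so $\Delta(w)\neq0$ only if $w\in M$.
By the Bruhat decomposition,
\begin{equation}\label{eq:cell}
\Delta(g)>0\quad\Longleftrightarrow\quad g\in\bar NMU=M\bar NU .
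\end{equation}

Take $h\in\fr a$ on which all simple roots equal $1$, and put
$a_s=\exp(-h\log s)$. Conjugation by $a_s$ defines dilations $\delta_s$ on
$\nb$, and on $\bar N$, which we identify with $\nb$ by the exponential.
On $V$, set $\delta_s=a_s/\Delta(a_s)$. This symmetric operator fixes $v$.
Since $V$ is spanned by $\bar Nv$, it makes $v^\perp\subset V$ a graded space.
Also $(\delta_sL)v=\delta_s(Lv)$ for $L\in\bar N$.

Fix a base point $\Lambda$. Write $\nb=(\nb\cap\fr h)\oplus\fr v$, where
$\fr v$ is the sum of the negative root spaces whose roots do not vanish on
$\fr c$. The orbit $S=K_Hv$ is a compact submanifold of the unit sphere,
$Hv=\RR_{>0}S$, and the tangent space of $S$ at $v$ is $T=(\nb\cap\fr h)v$.
Decompose the span of $S$ orthogonally as
\[ V_H=\RR v\oplus T\oplus W . \]
All three summands are $A$-invariant. For $L\in\bar N$, the orthogonal
projection of $Lv$ to $V_H$ has the form $v+\tau(L)+u(L)$, and the maps
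$\tau:\bar N\to T$ and $u:\bar N\to W$ are graded. Each $a\in\exp\fr c$ is
symmetric and acts on $V_H$ as the scalar $\Delta(a)$. Consequently
\begin{equation}\label{eq:inv}
\tau(aLa^{-1})=\tau(L),\qquad u(aLa^{-1})=u(L)\qquad(a\in\exp\fr c).
\end{equation}
For the same reason, $Yv\perp V_H$ for $Y\in\fr v$.

\begin{defin}
A matrix $L\in\bar N$ is \emph{pivoted} if the function
$x\mapsto\langle Lv,x\rangle$ on $S$ attains its maximum only at $v$, and this
maximum is nondegenerate. The set of pivoted matrices is denoted by $\Sigma$.
\end{defin}

Since $\langle Lv,k^{-1}v\rangle=\Delta(kL)$, this is the rule described in the
introduction. The point $v$ is critical exactly when $\tau(L)=0$. By
compactness of $S$, it follows that $\Sigma=\{L:\tau(L)=0,\ u(L)\in C\}$, where
\[ C=\{w\in W:\ \text{for some $c>0$, }
\langle v+w,x\rangle\le1-c|x-v|^2\text{ for all }x\in S\}. \]

\begin{lemma}\label{lemma:star}
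If $w\in W$ and $\langle v+w,x\rangle\le1$ on $S$, then $\delta_sw\in C$ for
$0<s<1$. The set $C$ is starlike.
\end{lemma}

\begin{proof}
For $x\in S$, put $p=\langle v,x\rangle=1-|x-v|^2/2$. Then $0\le p\le1$ and
\[ |\delta_sx|^2\le p^2+s^2(1-p^2)\le1-(1-s^2)(1-p). \]
As $A\subset H$, the unit vector $\delta_sx/|\delta_sx|$ lies in $S$. Therefore
\[ \langle v+\delta_sw,x\rangle=\langle v+w,\delta_sx\rangle\le|\delta_sx|
\le1-\frac{1-s^2}{4}\,|x-v|^2 , \]
which is the first claim. Clearly $0\in C$. Since $W$ is orthogonal to $v$ and
$T$, there is a constant $c_0$ with $|\langle w,x\rangle|\le c_0|w|\,|x-v|^2$
for all $w\in W$ and $x\in S$. Thus $C$ is open.
\end{proof}

We parametrize $\Sigma$ as follows. Let $\Xi=\Lambda$ if $\Oo$ is of diagonal
type; otherwise let $\Xi$ be an element of $\fr c$ with centralizer $\fr h$.
In both cases $\Xi$ commutes with $A$, and $\operatorname{ad}\Xi$ vanishes on
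$\nb\cap\fr h$ and is invertible on $\fr v$. Let $\beta(L)$ be the
$\fr v$-component of $L^{-1}\Xi L-\Xi\in\nb$. The graded map
$(\beta,\tau):\bar N\to\fr v\times T$ has derivative
\[ Y_0+Y_1\mapsto([\Xi,Y_1],\,Y_0v),\qquad Y_0\in\nb\cap\fr h,\ Y_1\in\fr v, \]
at the identity. By Lemma \ref{lemma:graded}(a), it is a diffeomorphism.
Let $\nu(y)\in\bar N$ be the preimage of $(y,0)$. Apply
Lemma \ref{lemma:graded}(b) to $u\circ\nu$ and $C$, and set
$\sigma=\nu\circ\Theta^{-1}$. Then $\Sigma$ is an analytic submanifold and
$\sigma:\fr v\to\Sigma$ is an analytic diffeomorphism with $\sigma(0)=I$.
By \eqref{eq:inv},
\begin{equation}\label{eq:equiv}
\nu(aya^{-1})=a\,\nu(y)\,a^{-1},\qquad
\sigma(aya^{-1})=a\,\sigma(y)\,a^{-1}\qquad(a\in\exp\fr c).
\end{equation}

\begin{prop}\label{prop:factor}
The product map $K_H\times\Sigma\times U\to G$ is an analytic diffeomorphism
onto an open dense subset of $G$.
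\end{prop}

\begin{proof}
For $g\in G$, consider the function $\varphi_g(x)=\langle gv,x\rangle$ on $S$.
Let $\Omega$ be the set of $g$ for which the maximum of $\varphi_g$ is
positive, nondegenerate and attained at a single point $x(g)$. By compactness
of $S$ and the implicit function theorem, $\Omega$ is open and $x(g)$ is
analytic.

Suppose that $\varphi_g(x)>0$, and write $x=k_0v$ with $k_0\in K_H$.
Then $\Delta(k_0^{-1}g)>0$. Since $k_0$ is determined up to $M$,
\eqref{eq:cell} gives a unique factorization
\[ g=kLb,\qquad k\in K_H,\quad kv=x,\quad L\in\bar N,\quad b\in U, \]
and it depends analytically on $(g,x)$. For any such product,
$\varphi_g(kx')=\Delta(b)\langle Lv,x'\rangle$. Hence $L$ is pivoted if and
only if $g\in\Omega$ and $x=x(g)$. So the product map is a bijection onto
$\Omega$ with analytic inverse.

For density, take $g$ in the dense set $\{\Delta>0\}$. The maximum of
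$\varphi_g$ is then positive; factor $g=kLb$ at any point where it is attained.
We get $\tau(L)=0$ and $\langle v+u(L),\cdot\rangle\le1$ on $S$.
By Lemma \ref{lemma:star}, $\delta_sL\in\Sigma$ for $s<1$. Thus $g$ is the
limit, as $s\to1$, of the points $k(\delta_sL)b\in\Omega$.
\end{proof}

It remains to parametrize $K_\Lambda\backslash K_H$, which is a point for
classes of diagonal type. Let $\fr q$ be the orthogonal complement of
$\fr k_\Lambda$ in $\fr k_H$. The map $\eta\mapsto K_\Lambda e^\eta$ is the
Riemannian exponential of this compact space. It takes a star-shaped open
subset of $\fr q$ diffeomorphically onto the complement of the cut locus in one
component. Lemma \ref{lemma:graded}(b), with $u$ the identity, thus provides an
analytic map $\ell:\fr q\to K_H$ with $\ell(0)=I$ such that
$(k,\eta)\mapsto k\,\ell(\eta)$ is a diffeomorphism from $K_\Lambda\times\fr q$
onto an open dense subset of $K_\Lambda K_H^0$. The superscript $0$ denotes the
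identity component.

\begin{defin}
For $(\xi,\eta,y)\in\fr f\times\fr q\times\fr v$, set
\[ g(\xi,\eta,y)=e^{\xi}\,\bQ\big(e^{-\xi}\ell(\eta)\sigma(y)\big),\qquad
\phi_\Lambda(\xi,\eta,y)=g^{-1}\Lambda g=[\xi,\ell(\eta)\sigma(y)]_\Lambda . \]
The image of $\phi_\Lambda$ is denoted by $\Uu_\Lambda$, and $(\xi,\eta,y)$ are
the \emph{triangular coordinates} on $\Uu_\Lambda$.
\end{defin}

To show that these sets cover $\Oo$, we need one more observation.

\begin{lemma}\label{lemma:cover}
Every nonempty closed subset of $\Ff$ invariant under $\exp\fr c$ contains a
point $kU$, $k\in K$, for which $k^{-1}\Lambda k$ is a base point.
\end{lemma}

\begin{proof}
Take $gU$ in the subset and $Z\in\fr c$ with centralizer $\fr h$.
Let $kU$ be an accumulation point of $e^{tZ}gU$ as $t\to+\infty$.
Since $e^{tZ}gv/|e^{tZ}gv|$ converges to an eigenvector of $Z$, the vector $v$
is an eigenvector of $k^{-1}Zk$. This matrix is block upper triangular and
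symmetric, so it commutes with $\fr a$. Thus $k\fr ak^{-1}\subset\fr h$
commutes with $\fr c$, and $k^{-1}\fr ck\subset\fr a$ by maximality of $\fr a$.
\end{proof}

\begin{theo}\label{theo:atlas}
Let $\Oo$ be a semisimple class and $m=m(\Oo)$.
\begin{enumerate}
\item[\rm(a)] For each base point $\Lambda$, the map $\phi_\Lambda$ is an
analytic diffeomorphism from $\fr f\times\fr q\times\fr v$ onto the open set
$\Uu_\Lambda$. It takes $0$ to $\Lambda$, and the subspace $\xi=0$ onto the
normal matrices in $\Uu_\Lambda$.
\item[\rm(b)] Finitely many sets $\Uu_\Lambda$ cover $\Oo$.
\item[\rm(c)] Each $\Uu_\Lambda$ is one of $m$ disjoint chart domains whose
union is dense. In particular, all chart domains are dense if $\Oo$ is of
diagonal type.
\end{enumerate}
\end{theo}

\begin{proof}
(a) By Proposition \ref{prop:factor}, the map
$(k,\eta,y)\mapsto k\,\ell(\eta)\sigma(y)U$ is a diffeomorphism from
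$K_\Lambda\times\fr q\times\fr v$ onto an open set $\Omega_\Lambda\subset\Ff$.
Now apply Lemma \ref{lemma:bundle}.

(b) The set $\Omega_\Lambda$ contains the point $U$ and, by \eqref{eq:equiv},
is invariant under $\exp\fr c$. Let $\Lambda'=k^{-1}\Lambda k$ be another base
point. Since $[\xi,b]_{\Lambda'}=[k\xi k^{-1},kb]_\Lambda$, the set
$\Uu_{\Lambda'}$ is the image of $\fr f\times k\Omega_{\Lambda'}$ under
$[\cdot,\cdot]_\Lambda$. The open set $k\Omega_{\Lambda'}$ contains $kU$ and is
invariant under $\exp\fr c$. By Lemma \ref{lemma:cover}, the complement of the
union of these sets is empty. Finitely many of them suffice, as $\Ff$ is
compact.

(c) Let $k_1=I,k_2,\dots,k_m\in K_H$ represent the components of
$K_\Lambda\backslash K_H$. The base points $\Lambda_j=k_j^{-1}\Lambda k_j$ share
the same $\fr c$, $H$ and $\Sigma$. The set $k_j\Omega_{\Lambda_j}$ is dense in
$K_\Lambda k_jK_H^0\,\Sigma U/U$. By Proposition \ref{prop:factor}, these $m$
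sets are disjoint and their union is dense in $\Ff$.
\end{proof}

For $\Lambda\in\fr a$, the restriction to $\xi=0$ is an atlas of dense charts
on the flag manifold $K_\Lambda\backslash K$, for every $G$ and every pattern
of multiplicities.

A \emph{profile} is a subspace $\Pp\subset\fr g$ which contains
$\fr m+\fr a+\fr n$ and is invariant under conjugation by $U$. The upper
Hessenberg matrices are an example. The next result explains the name of the
coordinates.

\begin{prop}\label{prop:B}
Let $\Oo$ be of diagonal type, so that $\fr q=0$, and set
$B(y)=\nu(y)^{-1}\Lambda\,\nu(y)$. Then $B$ is a bijection from $\fr v$ onto
$\Oo\cap(\Lambda+\nb)$, and $y$ is the $\fr v$-component of $B(y)-\Lambda$.
The matrices $\phi_\Lambda(\xi,y)$ and $B(y)$ are conjugate by an element of
$U$. In particular, one belongs to a given profile if and only if the other
does.
\end{prop}

\begin{proof}
The statement about the $\fr v$-component is the definition of $\nu$. The map
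\[ \fr v\times(\nb\cap\fr h)\to\nb,\qquad
(y,Y)\mapsto\nu(y)^{-1}(\Lambda+Y)\nu(y)-\Lambda, \]
is graded, with derivative $(y,Y)\mapsto y+Y$ at the origin, so it is
bijective. As $Y$ is nilpotent and commutes with $\Lambda$, the matrix
$\Lambda+Y$ is semisimple only for $Y=0$. This proves the first claim.
Finally, $\sigma(y)=\delta_s\nu(y)$ for some $s>0$. Hence
$g(\xi,y)\in a_s\nu(y)U$, and $a_s$ commutes with $\Lambda$.
\end{proof}

For $G=GL(n,\RR)$ and simple real spectrum, $S$ is a point, $\sigma=\nu$ and
$B=\Lambda+y$. Symmetric tridiagonal matrices correspond to $\xi=0$ and
bidiagonal $B$, and we recover the charts of \cite{LST}. With repeated
eigenvalues, a bidiagonal $B$ is diagonalizable exactly when each of its
unreduced blocks has distinct diagonal entries. This gives an arrangement of
coordinate subspaces, as in \cite{M}.

\smallskip

As an example, take $n=3$ and $\Lambda=\diag(0,1,0)$. Write
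\[ L=\begin{pmatrix}1&0&0\\p&1&0\\r&q&1\end{pmatrix},\qquad
k=\begin{pmatrix}\cos\theta&0&\sin\theta\\0&1&0\\-\sin\theta&0&\cos\theta\end{pmatrix},\qquad
L^{-1}\Lambda L=\begin{pmatrix}0&0&0\\p&1&0\\-pq&-q&0\end{pmatrix}. \]
Then $\Delta(kL)=(\cos\theta+r\sin\theta)^2(\cos\theta+(r-pq)\sin\theta)^2$.
The condition $\tau(L)=0$ reads $r=pq/2$, and under it
$\Delta(kL)=(\cos^2\theta-r^2\sin^2\theta)^2$. Thus $\Sigma$ is the part
$|pq|<2$ of this surface. The map $\Theta$ stretches it over the whole plane by
a factor depending only on $pq$, a quantity conserved by the Toda flow.

\section{Iterations in $\Uu_\Lambda$}

Let $f:\Oo\to G$ be \emph{equivariant}, that is, $f(g^{-1}Xg)=g^{-1}f(X)g$.
For $G=GL(n,\RR)$, any real polynomial with no zeros on the spectrum is such a
map. The \emph{$QR$ step} of $f$ is
\[ F(X)=\bQ(f(X))^T\,X\,\bQ(f(X)). \]
For $X_0\in\Oo$, the matrix $z=f(X_0)$ commutes with $G_{X_0}$, hence with
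$X_0$, so it is central in $G_{X_0}$. The step lifts to the map
$g\mapsto g\,\bQ(g^{-1}zg)$ of $G$. This map preserves $gK$ and takes $gU$ to
$zgU$. Therefore, on any class, semisimple or not,
\begin{equation}\label{eq:lift}
F(\pi(aK,bU))=\pi(aK,zbU).
\end{equation}

\begin{prop}\label{prop:step}
Let $\Lambda$ be a base point and let $f(\Lambda)=ke^Z$ be the polar
decomposition. Then $F$ preserves $\Uu_\Lambda$ and is linear in triangular
coordinates:
\[ (\xi,\eta,y)\mapsto(k^{-1}\xi k,\ \eta,\ e^Zye^{-Z}). \]
For classes of diagonal type, $B\mapsto e^ZBe^{-Z}$.
\end{prop}

\begin{proof}
The center of $G_\Lambda$ is closed under transposition, so it contains
$f(\Lambda)^Tf(\Lambda)=e^{2Z}$. Hence $Z\in\fr c$, and $k\in K_\Lambda$ is
central in $G_\Lambda$. As $e^Z$ commutes with $\ell(\eta)$ and belongs to $U$,
\eqref{eq:equiv} gives
\begin{equation}\label{eq:step}
\big(e^\xi K,\ ke^Z\ell(\eta)\sigma(y)U\big)=
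k\cdot\big(e^{k^{-1}\xi k}K,\ \ell(\eta)\sigma(e^Zye^{-Z})U\big).
\end{equation}
Apply $\pi$ and use \eqref{eq:lift}. The formula for $B$ also follows from
\eqref{eq:equiv}.
\end{proof}

In practice, $QR$ steps are applied to real Hessenberg matrices, whose classes
need not be of diagonal type. The following result covers every such class
with simple spectrum. A semisimple class is \emph{regular} if the centralizers
of its elements in $\fr g$ are Cartan subalgebras.

\begin{theo}\label{theo:profile}
Let $\Oo$ be semisimple and let $\Pp$ be a profile for which $\Oo\cap\Pp$ is an
analytic submanifold; this always holds if $\Oo$ is regular. Then $\Oo\cap\Pp$
has a finite analytic atlas of charts onto Euclidean space in which all $QR$
steps are linear.
\end{theo}

\begin{proof}
Smoothness in the regular case is standard (compare \cite{DPS}). The
annihilator of $[\fr g,X]+\Pp$ for the trace form lies in $\fr g_X\cap\fr n$.
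This space is zero, as its elements are both semisimple and nilpotent, so the
intersection is transversal.

We have $[\xi,b]_\Lambda\in\Pp$ if and only if $b^{-1}\Lambda b\in\Pp$. This
condition defines a closed subset of $\Ff$ invariant under $\exp\fr c$.
For a base point $\Lambda\in\Pp$, it follows that
$\phi_\Lambda^{-1}(\Pp)=\fr f\times\mathcal Y$, where
$\mathcal Y\subset\fr q\times\fr v$ is a submanifold through $0$, invariant
under $\exp\fr c$. We shall find an invariant open neighborhood of $0$ in
$\mathcal Y$ which is equivariantly diffeomorphic to $E=T_0\mathcal Y$. Its
product with $\fr f$ is a linearizing chart, by Proposition \ref{prop:step}.
Finitely many such charts cover $\Oo\cap\Pp$, by Lemma \ref{lemma:cover} and
compactness, as in Theorem \ref{theo:atlas}(b).

Choose linear coordinates $x_i$ on $E$ in which $e^Z$, $Z\in\fr c$, multiplies
$x_i$ by $e^{\mu_i(Z)}$. Each $\mu_i$ is zero or the restriction of a root.
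The orthogonal projection $\mathcal Y\to E$ is equivariant and has a local
inverse $j$ on a cube $D=\{|x_i|<\epsilon\}$. If $x$ and $e^Zx$ lie in $D$,
then so does $e^{tZ}x$ for $0\le t\le1$. The paths $j(e^{tZ}x)$ and
$e^{tZ}j(x)$ have the same projection and the same initial point, so they
coincide. Thus $j$ extends to an equivariant section of the projection over
$\tilde D=\exp(\fr c)D$, and this section is an open embedding.

A point $x$ lies in $\tilde D$ if and only if the inequalities
$\mu_i(Z)+\log|x_i/\epsilon|<0$, for $x_i\ne0$, have a common solution $Z$.
By the theorem of the alternative for strict linear inequalities, this happens
exactly when
\[ \prod_i|x_i/\epsilon|^{n_i}<1\quad\text{for every nonzero $(n_i)$ with
$n_i\ge0$ and }\sum_in_i\mu_i=0 . \]
Since $\fr c$ is an intersection of kernels of roots, the cone of such vectors
$(n_i)$ is generated by finitely many integer vectors, say $r$ of them.
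The corresponding monomials $\prod_i(x_i/\epsilon)^{n_i}$ define an invariant
map $u:E\to\RR^r$ with $\tilde D=u^{-1}((-1,1)^r)$. This map is graded if $E$
has degree $1$ and each coordinate of $\RR^r$ has the degree of its monomial.
Lemma \ref{lemma:graded}(b) gives an equivariant analytic diffeomorphism
$\tilde D\to E$.
\end{proof}

\section{Toda flows}

The \emph{Toda hierarchy} on a class $\Oo$ consists of the equations
\begin{equation}\label{eq:toda}
X'=[X,\Pi f(X)],
\end{equation}
where $f:\Oo\to\fr g$ is equivariant and $\Pi$ is the projection to $\fr k$
along $\fr a+\fr n$. The standard Toda flow is the case $f(X)=X$. As in Symes
\cite{Symes}, the time-$t$ map is the $QR$ step of $e^{tf}$. Indeed, these
steps form a flow by \eqref{eq:lift}, and
$\frac{d}{dt}\bQ(e^{tY})|_{t=0}=\Pi Y$. In particular, the charts of
Theorem \ref{theo:profile} linearize the hierarchy on $\Oo\cap\Pp$.

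\begin{prop}\label{prop:toda}
Let $\Lambda$ be a base point and $Z=f(\Lambda)=Z_{\fr k}+Z_{\fr p}$.
In triangular coordinates, equation \eqref{eq:toda} becomes
\[ \xi'=[\xi,Z_{\fr k}],\qquad\eta'=0,\qquad y'=[Z_{\fr p},y]. \]
\end{prop}

\begin{proof}
Both $Z$ and $Z^T$ commute with $G_\Lambda$ and lie in $\fr g_\Lambda$.
Hence $e^{tZ}=e^{tZ_{\fr k}}e^{tZ_{\fr p}}$ is a polar decomposition, and
Proposition \ref{prop:step} applies.
\end{proof}

So $\xi$ rotates, and $y$ evolves by a diagonal system whose rates are the
values of the negative roots at $Z_{\fr p}$. This is the splitting found in
\cite{LSMT} and \cite{MT2} for simple spectrum. We next show that the
restriction on density in Theorem \ref{theo:atlas} is necessary.

\begin{prop}\label{prop:sharp}
If $m(\Oo)>1$, there is no atlas of homeomorphisms from dense open subsets of
$\Oo$ onto Euclidean space in which the whole hierarchy is linear.
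\end{prop}

\begin{proof}
Take $Z\in\fr c$ with centralizer $\fr h$. After conjugating $\Lambda$ by the
normalizer of $\fr a$, we may assume that $Z$ lies in the closed positive
chamber, so that $\operatorname{ad}Z$ is negative on $\fr v$. Consider the flow
with $f(\Lambda)=Z$. With $k_j$ as in the proof of Theorem \ref{theo:atlas},
the sets
\[ \mathcal W_j=[\fr f,\,K_\Lambda k_jK_H^0\,\Sigma]_\Lambda \]
are open, invariant and disjoint. The equilibria in $\mathcal W_1$ form the set
$\mathcal E=[\fr f,K_\Lambda K_H^0]_\Lambda$, which is open and closed in the
set of all equilibria.

Take any linearizing chart containing $\Lambda$. By Proposition
\ref{prop:toda}, orbits starting near $\Lambda$ converge to points near
$\Lambda$. By linearity, every orbit in the chart converges in the chart.
The equilibria in the chart form a connected set, so they lie in $\mathcal E$.
Hence the domain of the chart lies in $\mathcal W_1$ and misses $\mathcal W_2$.
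\end{proof}

We finally drop the assumption that $\Oo$ is semisimple. On the nilpotent cone
of $\mathfrak{sl}(2,\RR)$, the Toda flow reads $r'=0$, $\theta'=-r\sin^2\theta$
in polar coordinates. Each equilibrium attracts from one side and repels on the
other, which no linear flow does. A similar obstruction exists whenever there
is a Jordan block. The use of the Jordan decomposition to study flows on flag
manifolds follows \cite{FPS} and \cite{PS}. Two flows are \emph{topologically
equivalent} on open sets if a homeomorphism between these sets matches oriented
arcs of orbits.

\begin{theo}\label{theo:iff}
Let $\Oo$ be any conjugacy class and let $f:\Oo\to\fr g$ be equivariant.
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The values of $f$ are semisimple.
\item[\rm(b)] $\Oo$ has an analytic atlas of charts onto Euclidean space in
which \eqref{eq:toda} is linear.
\item[\rm(c)] Near each of its equilibria, the flow \eqref{eq:toda} is
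topologically equivalent to a linear flow.
\end{enumerate}
In particular, the standard Toda flow satisfies {\rm(b)} or {\rm(c)} if and
only if $\Oo$ is semisimple.
\end{theo}

\begin{proof}
Assume (a). Let $\Lambda=f(X_0)$ be a base point of the semisimple class
$f(\Oo)$. Then $G_{X_0}\subset G_\Lambda$, and the map
\[ (G_{X_0}\gamma,\ p)\mapsto(\gamma\,g(p))^{-1}X_0\,\gamma\,g(p) \]
is a diffeomorphism from
$(G_{X_0}\backslash G_\Lambda)\times(\fr f\times\fr q\times\fr v)$ onto
$f^{-1}(\Uu_\Lambda)$. By \eqref{eq:lift} and \eqref{eq:step}, the lifted flow
takes $\gamma\,g(p)$ to $\gamma\,e^{t\Lambda_{\fr k}}g(p(t))$, where $p(t)$
evolves linearly. As $\Lambda_{\fr k}$ is a polynomial in $\Lambda$, it
commutes with $\gamma$ and with $X_0$. So the first coordinate is constant.
Covering $G_{X_0}\backslash G_\Lambda$ by copies of Euclidean space, we obtain
(b). Clearly (b) implies (c).

Suppose now that (a) fails. We shall find an equilibrium $X_*$ with two
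properties.
\begin{enumerate}
\item[(i)] Every neighborhood of $X_*$ contains the forward orbits of all
points of some nonempty open set.
\item[(ii)] Some nonconstant orbit tends to $X_*$ as $t\to-\infty$.
\end{enumerate}
Both are preserved by local topological equivalence. For a linear flow $e^{tJ}$,
property (i) implies that all forward orbits are bounded, so that
$\sup_{t\ge0}\|e^{tJ}\|<\infty$, and this excludes (ii). Thus (c) will fail.

Choose $X_0\in\Oo$ so that the semisimple part of $Z=f(X_0)$ is normal.
Then $Z=E+D+Y$, with $E\in\fr k$, $D\in\fr p$ and $Y\ne0$ nilpotent. All three
belong to $\fr g$ and are polynomials in $Z$, so they commute with $X_0$.
By \eqref{eq:lift}, the flow is the image under $\pi$ of
\begin{equation}\label{eq:jordan}
(aK,bU)\mapsto\big(e^{-tE}aK,\ e^{t(D+Y)}bU\big).
\end{equation}
On the first factor this is a group of isometries fixing the point $K$.
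For the second, we embed $\Ff$ in a product of spheres by
$bU\mapsto(b\omega_i/|b\omega_i|)_{1\le i\le n}$.

Let $V_i$ be the span of $G^0\omega_i$, let $P_i$ be the projection onto the
top eigenspace of $D$ in $V_i$, and let $m_i$ be the largest integer with
$Y^{m_i}P_i\ne0$. By analyticity, there is $b\in G^0$ with
$Y^{m_i}P_ib\omega_i\ne0$ for all $i$. Then the limits
\[ k_1U=\lim_{t\to+\infty}e^{tD}bU,\qquad
k_*U=\lim_{t\to+\infty}e^{t(D+Y)}bU\qquad(k_1,k_*\in K) \]
exist: $k_1\omega_i$ and $k_*\omega_i$ are the normalizations of $P_ib\omega_i$
and $Y^{m_i}P_ib\omega_i$. Set $X_1=k_1^{-1}X_0k_1$ and $X_*=k_*^{-1}X_0k_*$.
Each $k_*\omega_i$ is an eigenvector of $D$ annihilated by $Y$, so $X_*$ is an
equilibrium.

The convergence of $e^{t(D+Y)}b'U$ is uniform for $b'$ near $b$, and the limit
is continuous in $b'$. Hence any neighborhood of $k_*U$ contains the forward
orbit of a nonempty open set. Multiply this set by a small ball around $K$ in
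$G/K$ and apply the open map $\pi$. This proves (i).

We claim that some $m_i$ is positive. Otherwise $Y$ annihilates the range of
every $P_i$. Since $Y^T$ commutes with $D$, this range contains
$e^{sY^T}k_1\omega_i$ for all $s$. Then
$k_1^{-1}e^{-sY^T}Ye^{sY^T}k_1$ annihilates every $\omega_i$, so it is strictly
upper triangular. Its derivative at $s=0$ is the symmetric matrix
$k_1^{-1}[Y,Y^T]k_1$, which must therefore vanish. But a normal nilpotent
matrix is zero, a contradiction.

It follows that $X_1\ne X_*$. Indeed, if they were equal, $k_1k_*^{-1}$ would
commute with $X_0$, hence with $Z$ and $Y$. This would give $Yk_1\omega_i=0$
for all $i$, whereas $Y^{m_i}k_1\omega_i\neq0$.

By \eqref{eq:jordan}, the orbit of $X_1$ is $\pi(K,e^{tY}k_1U)$. It tends to
$X_*$ as $t\to+\infty$, so it is not constant. As $t\to-\infty$, the point
$e^{tY}k_1U$ tends to $k_*RU$, where $R$ is the diagonal matrix of signs with
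$R\omega_i=(-1)^{m_i}\omega_i$. Since $\Ff$ is compact, $R\in K$, and so
$R\in M$. Thus the orbit of $X_1$ tends to $RX_*R$ as $t\to-\infty$.
Conjugation by $R$ commutes with $\Pi$ and $f$, hence with the flow.
The orbit of $RX_1R$ therefore satisfies (ii).
\end{proof}

\end{document}
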